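# The $p$-adic Gross–Zagier formula on Shimura curves: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Disegni's formula, which relates the $p$-adic heights of Heegner points over a totally real field to the cyclotomic derivative of a Rankin–Selberg $p$-adic $L$-function. One argument covers all non-exceptional characters, and both potentially good and potentially multiplicative ordinary reduction. Like the original proof, it rests on the work of Yuan–Zhang–Zhang on the complex formula. It uses no $p$-adic modular forms, no Selmer complexes, and no anticyclotomic or Hida families.

## 1. Introduction

This paper proves Theorem A below, the main theorem of [Dis17], with the constant corrected as in [Dis23]. The existing proof of the full statement has three stages:

1. a comparison of two $p$-adic modular forms, for sufficiently ramified characters and potentially good reduction;
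2. a deformation of the character, to remove the first restriction;
3. a deformation of the automorphic representation [Dis22], to remove the second.

We replace the first stage with a more elementary argument that needs neither restriction.

### 1.1. Heegner points and multiplicity one

Let $F$ be a totally real field with adèles $\mathbf A$, and let $E/F$ be a CM extension with quadratic character $\eta$. Let $A/F$ be a simple modular abelian variety of $\mathrm{GL}_2$-type, with $M=\mathrm{End}^0(A)$. Write $\sigma$ for its automorphic representation and $\omega$ for the central character of $\sigma$.

Let $\chi$ be a finite order character of $E^\times\backslash E_{\mathbf A^\infty}^\times$ with $\omega\cdot\chi|_{\mathbf A^{\infty,\times}}=1$ and $\varepsilon(A_E,\chi)=-1$. The conditions
$$\varepsilon(A_{E,v},\chi_v)=\chi_v(-1)\eta_v(-1)\varepsilon(\mathbf B_v)$$
single out an incoherent totally definite quaternion algebra $\mathbf B\supset E_{\mathbf A}$. Let $X_U$ be its Shimura curves and $J_U$ their Jacobians. The representations
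$$\pi=\varinjlim \mathrm{Hom}^0(J_U,A),\qquad \pi^\vee=\varinjlim \mathrm{Hom}^0(J_U,A^\vee)$$
are dual under $(f_1,f_2)=\mathrm{vol}(X_U)^{-1}f_1\circ f_2^\vee$.

Fix a CM point $P\in(\varprojlim X_U)^{E^\times}$, and map $X_U$ to $J_U$ by $\iota_\xi$, using the Hodge class $\xi$. For $f\in\pi$, the Heegner point is the average
$$P(f,\chi)=\int_{\mathrm{Gal}(E^{\rm ab}/E)}f(\iota_\xi(P)^\tau)\otimes\chi(\tau)\,d\tau .$$
The points $P^\vee(f,\chi^{-1})$, for $f\in\pi^\vee$, are defined in the same way.

By [Tun83, Sai93, Wal85], the $E^\times_{\mathbf A^\infty}\times E^\times_{\mathbf A^\infty}$-invariant functionals on $(\pi\otimes\chi)\otimes(\pi^\vee\otimes\chi^{-1})$ form a line. It is spanned by
$$Q(f_1,f_2,\chi)=\prod_{v\nmid\infty}\frac{L(1,\eta_v)L(1,\pi_v,\mathrm{ad})}{\zeta_{F,v}(2)L(1/2,\pi_{E,v}\otimes\chi_v)}\int_{E_v^\times/F_v^\times}\chi_v(t)(\pi(t)f_{1,v},f_{2,v})_v\,dt .$$
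Here $\mathscr O_{E,v}^\times/\mathscr O_{F,v}^\times$ has volume $1$, so $E_v^\times/F_v^\times$ has volume $2$ at a ramified place. This is the normalisation of [Dis17, §5.1] and [Dis23, §2.2].

### 1.2. The $p$-adic $L$-function

Fix a prime $\mathfrak p\mid p$ of $M$, a sufficiently large finite extension $L$ of $M_{\mathfrak p}$, and an isomorphism $\overline L\cong\mathbf C$. Suppose that every $v\mid p$ splits in $E$ and that $A$ is potentially $\mathfrak p$-ordinary at $v$.

There is then a smooth character $\alpha_v\colon F_v^\times\to\mathscr O_L^\times$ such that $\sigma_v$ embeds in an un-normalised induction $\mathrm{Ind}(|\cdot|\alpha_v,*)$. By local-global compatibility [Car86], there is an exact sequence of $\mathscr G_{F_v}$-modules
$$0\to\alpha_v(1)\to V_{\mathfrak p}A\otimes L\to\omega_v\alpha_v^{-1}\to0. \tag{1.2.1}$$

For a finite order Hecke character $\chi'$ of $E$ and places $w\mid v\mid p$, put
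$$\Lambda(s,\chi')=\frac{\pi^{2[F:\mathbf Q]}|D_F|^{1/2}L(s,\sigma_E\otimes\chi')}{2L(1,\eta)L(1,\sigma,\mathrm{ad})},\qquad Z_w(\chi'_w)=\int_{F_v}\alpha_v\chi'_w(t)\psi_v(t)\,dt,$$
$$Z_p^\circ(\chi')=\prod_{v\mid p}\frac{\zeta_{F,v}(2)L(1,\eta_v)^2}{L(1/2,\sigma_{E,v}\otimes\chi'_v)}\prod_{w\mid v}Z_w(\chi'_w).$$
The integral is taken over any sufficiently large ball, with $\mathrm{vol}(\mathscr O_{F,v})=1$. It vanishes exactly when $\alpha_v\chi'_w=1$. We call $\chi$ *not exceptional* if
$$\tilde\chi_w:=\alpha_v\chi_w\neq1\qquad\text{for all }w\mid p .$$

The $p$-adic $L$-function $L_{p,\alpha}(\sigma_E)$ is the bounded analytic function of $\chi'$ with values $Z_p^\circ(\chi')\Lambda(1/2,\chi')$ at finite order characters. Let $\Gamma_F=\mathbf A^{\infty,\times}/\overline{F^\times\widehat{\mathscr O}_F^{p,\times}}$. For a character $\nu$ of $\Gamma_F$, write $\nu_E=\nu\circ N_{E/F}$. The restriction of $L_{p,\alpha}(\sigma_E)$ to the characters $\chi\nu_E$ is a bounded measure $\mu_A$ on $\Gamma_F$, characterised by
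$$\int\nu\,d\mu_A=Z_p^\circ(\chi\nu_E)\,\Lambda(1/2,\chi\nu_E)\qquad(\nu\text{ of finite order}). \tag{1.2.2}$$
Its total mass is zero, because $\varepsilon(A_E,\chi)=-1$.

The derivative $\mathrm d_FL_{p,\alpha}(\sigma_E)(\chi)\in\Gamma_F\hat\otimes L$ is taken with respect to the variable $\omega\cdot\chi'|_{\mathbf A^{\infty,\times}}$, which equals $\nu^2$ at $\chi'=\chi\nu_E$. Thus for every continuous homomorphism $\ell\colon\Gamma_F\to L$,
$$\ell\big(\mathrm d_FL_{p,\alpha}(\sigma_E)(\chi)\big)=\frac12\int\ell\,d\mu_A. \tag{1.2.3}$$

### 1.3. $p$-adic Gross–Zagier formula

Let $\langle\,,\rangle$ be Nekovář's $p$-adic height pairing [Nek93], normalised over $F$, for the Hodge splittings given by (1.2.1).

**Theorem A** (Disegni). *Assume that every $v\mid p$ splits in $E$, and that $A$ has potentially $\mathfrak p$-ordinary good or semistable reduction at every $v\mid p$. Assume that $\varepsilon(A_E,\chi)=-1$ and that $\chi$ is not exceptional. Then for all $f_1\in\pi$ and $f_2\in\pi^\vee$,*
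$$\langle P(f_1,\chi),P^\vee(f_2,\chi^{-1})\rangle=c_E\cdot Z_p^\circ(\chi)^{-1}\cdot\mathrm d_FL_{p,\alpha}(\sigma_E)(\chi)\cdot Q(f_1,f_2,\chi)$$
*in $\Gamma_F\hat\otimes L$, where*
$$c_E=\frac{\zeta_F(2)}{(\pi/2)^{[F:\mathbf Q]}|D_E|^{1/2}L(1,\eta)}.$$

**Remark 1.3.1.** The formula is printed in [Dis17, Theorem B] with $c_E/2$. The constant $c_E$ is the corrected one of [Dis23, §2.2 and Appendix B], and it is the one our argument produces. A change of $\psi_p$ multiplies $Z_p^\circ$ and $L_{p,\alpha}(\sigma_E)$ by the same invertible function, so it does not affect the formula.

### 1.4. History and related work

*Ancestors.* The comparison of an analytic kernel with a geometric one is due to Gross–Zagier [GZ86], and in $p$-adic coefficients to Perrin-Riou [PR87]. Disegni [Dis17] carried it into the setting of Yuan–Zhang–Zhang [YZZ13], and we follow his plan. His argument needs $V_{\mathfrak p}A$ to be potentially crystalline [Dis23, Appendix B]. The remaining case is obtained in [Dis22, Theorem B] through Hida families.

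The control of local heights at $p$ by norms from ramified extensions comes from [PR87], Nekovář [Nek95] and Shnidman [Shn16]. Reading their valuations off intersection numbers is an idea of [Dis17].

*Relatives.* Three further devices are borrowed.

- Obtaining a measure by pushing forms into one finite-dimensional space is the method of [PR87] and Panchishkin [Pan02].
- The description of ordinary local heights in Lemma 5.1.1 goes back to [PR92, Nek93]; see also [Ben21].
- Hecke operators are used to make cycles cohomologically trivial in [LL21, DL24].

*Friends.* Over $\mathbf Q$ there are proofs through Beilinson–Flach elements, by Castella [Cas] and Büyükboduk–Neamti [BN26]. They rely on explicit reciprocity laws and need further hypotheses. Disegni–Zhang [DZ] prove a formula for unitary groups by relative trace formulas, under local assumptions.

### 1.5. Outline of the proof and organisation of the paper

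In §2 we state the results of [YZZ13] that we use. They belong to the proof of the complex formula, and [Dis17] relies on them too. From [Dis17, Dis22, Dis23] we take only the definitions of the terms in Theorem A. There are four simplifications.

*Test function at $p$ (§3.1).* We choose a Schwartz function whose Siegel–Weil section is supported on the big cell. The $p$-adic family of kernels then passes through the complex kernel itself. One short local integral suffices, and all constants are inherited from the complex formula.

*Hodge classes (§3.2).* We kill them with Hecke operators. No ramification of $\chi$ is required, so no anticyclotomic deformation is needed.

*Petersson product (§4).* The $p$-adic Petersson product becomes a fixed finite combination of Fourier coefficients, with indices multiplied by a large power of $p$. All modular forms that occur are classical.

*Local heights at $p$ (§§5–6).* We keep $\chi$ inside the Galois representation and work over $E_w$, where non-exceptionality is available. In the extensions of $E_w$, the only denominators come from torsion in the cohomology of a single character, and these are easy to bound. The argument is the same in the multiplicative case. It uses neither explicit norm relations nor weights of crystalline Frobenius.

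The two kernels are compared in §7.

### 1.6. Notation

$L$-functions omit the archimedean factors. Uniformisers $\varpi_v$ correspond to geometric Frobenii. We write $q_v$ for the residue cardinality, $\mathfrak d_v$ for the different, $q$ for the reduced norm, and $\psi$ for the standard character of $\mathbf A/F$.

In $\mathrm{GL}_2$, the groups $B\supset N$ are the upper Borel subgroup and its unipotent radical, and $N^-$ is the opposite of $N$. We put
$$n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad \mathbf w=\begin{pmatrix}&1\\-1&\end{pmatrix},\qquad \delta\left(\begin{pmatrix}a&*\\&d\end{pmatrix}k\right)=|a/d|^{1/2},$$
for $k$ in the standard maximal compact subgroup.

A *form* is a holomorphic Hilbert modular form of parallel weight $2$ and central character $\omega^{-1}$. Forms pair with $\sigma$ under the bilinear Petersson product $(\,,)$. For $a\in F_+^\times$ and $y\in\mathbf A^{\infty,\times}$, we let $c_{a,y}(\varphi')$ be the coefficient of the standard holomorphic Whittaker function $W_a^{(2)}(g_\infty)$ in $\varphi'(\mathrm{diag}(y,1)g_\infty)$.

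We identify $\mathbf C$ with $\overline L$. Boundedness and limits of sequences refer to the $p$-adic absolute value. *Degree zero* means degree zero on each geometric component.

## 2. Kernel functions

Everything in this section is recalled from [YZZ13].

### 2.1. Definitions

Let $\phi=\phi^\infty\phi_\infty$ be a function on $\mathbf B\times\mathbf A^\times$, with $\phi^\infty$ a Schwartz function and $\phi_\infty$ the standard Gaussian. The Weil representation of $\mathrm{GL}_2\times\mathbf B^\times\times\mathbf B^\times$ satisfies
$$r(n(b))\phi(x,u)=\psi(buq(x))\phi(x,u),\qquad r(\mathrm{diag}(a,d))\phi(x,u)=|a/d|\,\phi(ax,u/ad),$$
$$r(h_1,h_2)\phi(x,u)=\phi(h_1^{-1}xh_2,\,q(h_1h_2^{-1})u).$$
Up to the Weil index, $r(\mathbf w)$ is the Fourier transform in $x$ for $\psi(u\,\mathrm{tr}(x\bar x'))$.

Let $U\not\ni-1$ be a level such that $U\times U$ fixes $\phi$ and $\chi$ is trivial on $U_T=U\cap E_{\mathbf A^\infty}^\times$. Put $C_U=E^\times\backslash E_{\mathbf A^\infty}^\times/U_T$ and $\mu_U=F^\times\cap U$.

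*Geometric kernel.* The translates $[x]$ of $P$ in $X_U$ are indexed bijectively by $E^\times\backslash\mathbf B^{\infty\times}/U$. The group $\mathscr G_E$ acts on them by left multiplication, through the reciprocity map. Set
$$P_\chi=|C_U|^{-1}\sum_{t\in C_U}\chi(t)[t],$$
so that $P(f,\chi)=f(\iota_\xi P_\chi)$.

A compactly supported $U$-biinvariant function $\tau$ defines a correspondence $\mathrm T(\tau)$ over $F$, with $\mathrm T(\tau)[x]=\sum_{z\in\mathbf B^{\infty\times}/U}\tau(z)[xz]$. Put
$$Z_{a,y}(\phi)=\mathrm T(\tau_{a,y}),\qquad \tau_{a,y}(x)=r(\mathrm{diag}(y,1))\phi^\infty(x,a/q(x)).$$
These are the coefficients of a cuspform $Z(\phi)$ of weight $2$ with values in $\mathrm{End}(J_U)\otimes\mathbf C$. The map $\phi\mapsto Z(\phi)$ is $\mathrm{GL}_2(\mathbf A^\infty)$-equivariant [YZZ13, Theorem 3.17, Lemma 3.19].

*Analytic kernel.* Define
$$I(s,g,\phi)=\sum_{\gamma\in B(F)\backslash\mathrm{GL}_2(F)}\delta(\gamma g)^s\,\vartheta(\gamma g,\phi), \tag{2.1.1}$$
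$$\vartheta(g,\phi)=\frac1{|C_U|}\sum_{t\in C_U}\chi(t)\sum_{u\in\mu_U^2\backslash F^\times}\ \sum_{x_1\in E}r(g,(t,1))\phi(x_1,u).$$

Write $x=x_1+x_2$ according to $\mathbf B=E_{\mathbf A}\oplus E_{\mathbf A}^\perp$, and write each $r(t,1)\phi$ as a sum of products $\phi_1(x_1,u)\phi_2(x_2,u)$. For fixed $g^\infty$, the kernel becomes a finite linear combination of products of a theta series and an Eisenstein series of weight one:
$$\Big(\sum_{x_1\in E}r(g)\phi_1(x_1,u)\Big)\cdot\Big(\text{constant term}+\sum_{b\in F^\times}\prod_vW_{b,v}(s,g)\Big), \tag{2.1.2}$$
$$W_{b,v}(s,g)=\int_{F_v}\delta(\mathbf wn(x)g)^s\,r(\mathbf wn(x)g)\phi_{2,v}(0,u)\,\psi(-bx)\,dx .$$
By incoherence, each product $\prod_vW_{b,v}$ vanishes at $s=0$ [YZZ13, §6.1].

For a finite place $v$, let $\partial_vI(\phi)$ be the $v$-part of the derivative at $s=0$. It is obtained from (2.1.2) by deleting the constant term, differentiating only the factor $W_{b,v}$, and setting $s=0$.

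### 2.2. Petersson products

For $\varphi\in\sigma$, let $\theta(\varphi,\phi)\in(\pi\otimes_M\pi^\vee)\otimes_M\mathbf C$ be the Shimizu lift. It is $\mathbf B^\times\times\mathbf B^\times$-equivariant in $\phi$. Extend $Q=Q(\cdot,\cdot,\chi)$ and $\mathrm T_{\rm alg}(f_1\otimes f_2)=f_2^\vee\circ f_1$ linearly to this space.

**Theorem 2.2.1** ([YZZ13, Propositions 2.5 and 3.16, Theorem 3.22, §§3.6.4 and 5.1]).

1. *For pure tensors, $(I(s,\phi),\varphi)$ is a nonzero constant times $\prod_vR_v(s)$. At a finite place,*
$$R_v(s)=\int_{F_v^\times N(F_v)\backslash\mathrm{GL}_2(F_v)}\delta(g)^sW_v(g)\int_{E_v^\times}\chi_v(t)\,r(g)\phi_v(t^{-1},q(t))\,d^\times t\,dg,$$
*where $W_v$ is the $\psi^{-1}$-Whittaker function of $\varphi$. Every $R_v$ is holomorphic at $0$. For finite $v$ it is rational in $q_v^{-s/2}$, and for unramified data it equals*
$$\frac{L(\frac{1+s}2,\sigma_{E,v}\otimes\chi_v)}{\zeta_{F,v}(2)L(1+s,\eta_v)}.$$

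2. *There is a constant $c_U\ne0$ such that, for all $\varphi$ and $\phi$, and $f=\theta(\varphi,\phi)$,*
$$\frac{(I(s,\phi),\varphi)}{\Lambda(\frac{1+s}2,\chi)}\bigg|_{s=0}=c_U\,c_E\,Q(f),\qquad 2\,(Z(\phi),\varphi)=c_U\,\mathrm T_{\rm alg}(f). \tag{2.2.1}$$

In the last identity, $Z(\phi)$ is first projected to central character $\omega^{-1}$.

Only the ratio of the two constants in (2.2.1) matters. With the completed $L$-functions and the measures of [YZZ13], the ratio $c_E\Lambda Q$ appears as
$$\frac{\zeta_F(2)\,L(\cdot,\sigma_E\otimes\chi)}{2L(1,\eta)^2L(1,\sigma,\mathrm{ad})}$$
times their toric functional. Passing to our conventions contributes the factor $(2\pi)^{[F:\mathbf Q]}|D_F/D_E|^{1/2}$. As a check, (2.2.1) turns the complex kernel identity "$I'(0)=2Z$" into the complex Gross–Zagier formula, with constant $\frac{c_E}2\Lambda'(1/2,\chi)$.

### 2.3. Local comparison

Let $S_1$ be a finite set of at least two nonsplit finite places, containing all the nonsplit ones at which $F/\mathbf Q$, $E$, $\mathbf B$, $\sigma$ or $\chi$ ramifies. Let $S_2$ consist of two split places prime to $p$ at which everything is unramified.

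Call $(\phi,U)$ *admissible* if $\phi$ is a sum of pure tensors satisfying [YZZ13, Assumptions 5.2–5.6]. Besides the conditions of §2.1, these are:

- for $v\in S_1$, $\phi_v(x,u)=0$ whenever $uq(x)$ or $uq(x_2)$ lies in $\mathfrak d_v^{-1}$;
- for $v\in S_2$, $r(g)\phi_v(0,u)=0$ for all $g$ and $u$, and $U_v$ is maximal;
- for nonsplit $v\notin S_1$, $\phi_v$ is the characteristic function of $\mathscr O_{\mathbf B_v}\times\mathscr O_{F,v}^\times$, and $U_v$ is maximal;
- $U$ is a sufficiently small principal congruence subgroup.

Nothing is required of $\phi_v$ at the split places outside $S_2$.

**Proposition 2.3.1** ([YZZ13, Proposition 5.8]). *There are pure tensors $\varphi^p\in\bigotimes_{v\nmid p}\sigma_v$ and $\phi_0^p$ such that $\phi_0^p$ satisfies these conditions away from $p$, and $R_v(0)\neq0$ for all $v\nmid p$.*

Let $\bar v$ be a place of $\overline F$ above a finite place $v$. The Hodge class has an integral extension $\hat\xi$, coming from the integral Hodge bundles. These bundles are compatible with change of level and with translation by elements trivial at $v$ ([YZZ13, §7.2.1]; see also [YZ18, §4]).

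On a regular model, the *admissible extension* of a divisor $D$ is $\hat D=\overline D+\mathcal W$. Here $\overline D$ is the Zariski closure, and the vertical divisor $\mathcal W$ is fixed on each component by two conditions: $\hat D-(\deg D)\hat\xi$ is orthogonal to all vertical divisors, and $\mathcal W\cdot\hat\xi=0$. For divisors with disjoint supports, put
$$m_{\bar v}(D_1,D_2)=\hat D_1\cdot\overline D_2=\overline D_1\cdot\hat D_2,$$
normalised by $\bar v(\varpi_v)=1$. This is $i_{\bar v}+j_{\bar v}$ in [YZZ13, §7.1]. In degree zero it is Néron's symbol. Let $m_v$ be the average of $m_{\bar v}$ over $\bar v\mid v$.

**Theorem 2.3.2** ([YZZ13, Proposition 6.5, Theorem 7.8, §7.4.3]). *Let $(\phi,U)$ be admissible. There are forms $\Theta_v$, orthogonal to $\sigma$ and zero for $v\notin S_1$, such that the following hold for all $a\in F_+^\times$ and all $y$ trivial at $S_1$.*

1. *For every finite place $v$,*
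$$c_{a,y}(\partial_vI(\phi))=-2\log q_v\cdot\big(m_v(Z_{a,y}(\phi)P_\chi,P_{\chi^{-1}})+c_{a,y}(\Theta_v)\big).$$
2. *If $v$ splits in $E$, then $m_{\bar v}(Z_{a,y}(\phi)P_\chi,P_{\chi^{-1}})=0$ for every $\bar v\mid v$.*

The form $\Theta_v$ is a toric average of theta series for the quaternion algebra nearby to $\mathbf B$ at $v$. Their Schwartz function agrees with $\phi$ away from $v$. In particular, $\Theta_v$ is fixed by every element of $\mathrm{GL}_2(F_p)$ that fixes $\phi$.

## 3. Local choices

From now on, $\nu$ denotes a finite order character of $\Gamma_F$.

### 3.1. Choices at $p$

Let $v\mid p$. Identify $\mathbf B_v$ with $M_2(F_v)$ so that $E_v$ is the diagonal, and write $x_2=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$. Define $\phi_v^\nu=\phi_1^\nu\phi_2$ by
$$\phi_1^\nu(x_1,u)=\chi_v(x_1)\,(\alpha_v\nu_v)(uq(x_1))\,\mathbf 1_{\mathscr O_{E,v}^\times}(x_1)\mathbf 1_{\mathscr O_{F,v}^\times}(u),$$
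$$\phi_2(x_2,u)=\mathbf 1_{\mathscr O_{F,v}^\times}(b)\,\mathbf 1_{\mathscr O_{F,v}}(c)\,\mathbf 1_{\mathscr O_{F,v}^\times}(u).$$
Let $\phi_v$ be this function for $\nu=1$.

We have $\phi_2(0,u)=0$. For a unit $u$,
$$r(\mathbf wn(x))\phi_2(0,u)=\int_{\mathscr O_{F,v}^\times\times\mathscr O_{F,v}}\psi(-xubc)\,db\,dc=\mathrm{const}\cdot\mathbf 1_{\mathfrak d_v^{-1}}(x), \tag{3.1.1}$$
with a positive constant. Hence $g\mapsto r(g)\phi_v^\nu(x_1,u)$ is supported in $B\mathbf wN(\mathfrak d_v^{-1})$.

Define $\delta_\nu=\prod_{v\nmid\infty}\delta_{\nu,v}$ by
$$\delta_{\nu,v}\left(\begin{pmatrix}a&*\\&d\end{pmatrix}k\right)=\nu_v(a/d),\qquad k\in\begin{cases}\mathrm{GL}_2(\mathscr O_{F,v})&\text{if }v\nmid p,\\ \mathbf wN(F_v)&\text{if }v\mid p.\end{cases}$$
For $v\mid p$ we set $\delta_{\nu,v}=0$ on $B(F_v)$.

Let $v\mid p$. The group $N(\mathscr O_{F,v})$ fixes both $\delta_{\nu,v}$ and $\phi_v^\nu$. For units $a$ and $d$, the element $\mathrm{diag}(a,d)$ multiplies them by
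$$\nu_v(d/a)\qquad\text{and}\qquad\nu_v(a/d)\,\alpha_v(a/d)\,\omega_v(a)^{-1} \tag{3.1.2}$$
respectively. The product of these factors is independent of $\nu$.

Since $\sigma_v\subset\mathrm{Ind}(|\cdot|\alpha_v,*)$, the Kirillov model of $\sigma_v$ contains the functions
$$W_r(y)=|y|\alpha_v(y)\mathbf 1_{p^{-r}\mathscr O_{F,v}}(y).$$
Put $\varphi_r=\varphi^p\otimes\bigotimes_{v\mid p}\mathbf w^{-1}W_r\in\sigma$. Let $R_v(s,\nu)$ be the integral of Theorem 2.2.1 for $\varphi_r$ and $\phi_v^\nu$, with $\delta^s\delta_{\nu,v}$ in place of $\delta^s$. By the support property above, $R_v(s,1)=R_v(s)$.

**Proposition 3.1.1.** *For $v\mid p$ there is a constant $c_v\ne0$ such that, for each $\nu$ and all sufficiently large $r$,*
$$R_v(0,\nu)=c_v\prod_{w\mid v}Z_w(\chi_w\nu_v).$$

*Proof.* We drop the subscript $v$, and write $\doteq$ for equality up to a positive constant independent of $\nu$ and $r$.

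We have $\mathrm{diag}(p^k,1)W_r=|p^k|\alpha(p^k)W_{r+k}$. If $W_0$ is fixed by $N^-(p^c\mathscr O_F)$, it follows that $W_r$ is fixed by $N^-(p^{c-r}\mathscr O_F)$. Therefore
$$\mathbf w^{-1}W_r\ \text{ is fixed by }\ N(p^{c-r}\mathscr O_F). \tag{3.1.3}$$

Integrate over $g=\mathrm{diag}(y,1)\mathbf wn(x)$, with measure $|y|^{-1}d^\times y\,dx$. By (3.1.1), only $x\in\mathfrak d^{-1}$ contributes. For large $r$, such $n(x)$ fix both $\phi^\nu$ and $\mathbf w^{-1}W_r$. So
$$R_v(0,\nu)\doteq\int_{F^\times}\int_{E^\times}|y|\,\alpha\nu(y)\,\chi(t)\,\widehat{\phi_1^\nu}\big(yt^{-1},q(t)/y\big)\,d^\times t\,d^\times y .$$
The cut-off in $W_r$ is irrelevant for large $r$, because $\widehat{\phi_1^\nu}$ has compact support. The integral converges, also for $s$ near $0$, because $\alpha(\varpi)$ has complex absolute value at most $q_v^{1/2}$.

Substitute $y=q(t)/u$ with $u\in\mathscr O_F^\times$, and put $\chi''=\chi\cdot(\alpha\nu)\circ q$. Then $yt^{-1}=\bar t/u$, and
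$$\widehat{\phi_1^\nu}(\bar t/u,u)=\alpha\nu(u)\int_{\mathscr O_E^\times}\chi''(z)\psi(\mathrm{tr}\,zt)\,dz .$$
The dependence on $u$ cancels, and $|q(t)|d^\times t\doteq dt$. Taking $t$ in a large ball,
$$R_v(0,\nu)\doteq\int\!\!\int_{\mathscr O_E^\times}\chi''(zt)\psi(\mathrm{tr}\,zt)\,dz\,dt\doteq\int\chi''(t)\psi(\mathrm{tr}\,t)\,dt\doteq\prod_{w\mid v}Z_w(\chi_w\nu).\qquad\square$$

### 3.2. Choices away from $p$

Let $\phi_0=\phi_0^p\otimes\bigotimes_{v\mid p}\phi_v$, and fix $U$ such that $(\phi_0,U)$ is admissible. Let $\Sigma$ be the set of split places $v\nmid p$ outside $S_2$ at which $U_v$ is maximal.

By Eichler–Shimura theory, $V_pJ_U\otimes L$ is a direct sum of two-dimensional Galois representations. On each of them the spherical Hecke operators act by scalars, which encode the characteristic polynomials of Frobenius. Let $V$ be the sum of the summands that are isomorphic to $V_{\mathfrak p}A\otimes L$ over $E$, and let $V''$ be the sum of the others.

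**Lemma 3.2.1.** *There are spherical Hecke correspondences $e_1,e_2$, supported at disjoint finite subsets of $\Sigma$, with the following properties.*

1. *Each $e_i$ acts on $V\oplus V''$ as the projector onto $V$, and on $\pi^U\otimes_ML$ as the identity.*
2. *Each $e_i$, and its transpose $e_i^{\rm t}$, kills the Hodge classes and sends every divisor to one of degree zero.*

*Proof.* Remove any finite set from $\Sigma$. The primes of $E$ above the remaining places have density one. By Chebotarev's theorem and semisimplicity, the eigensystem of $V$ at these places does not occur in $V''$.

It does not occur in $L[\pi_0(X_{U,\overline F})]$ either. There the eigenvalues of $T_v$ have complex absolute value $q_v+1$, which exceeds the Weil bound $2q_v^{1/2}$. So some Hecke operator is $1$ on $V$ and $0$ on both $V''$ and $L[\pi_0]$. Its transpose is also $0$ on $L[\pi_0]$. The span of the Hodge classes of the components is isomorphic to $L[\pi_0]$ as a Hecke module.

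This gives $e_1$. Repeating the argument away from its support gives $e_2$. $\square$

Put $e=e_1e_2$ and write $e^2=\mathrm T(\tau)$. Our Schwartz function is
$$\phi=\sum_{z\in\mathbf B^{\infty\times}/U}\tau(z^{-1})\,r(1,z)\phi_0 .$$
It differs from $\phi_0$ only at places of $\Sigma$, so $(\phi,U)$ is admissible. From the definitions and the equivariance of $\theta$,
$$Z_{a,y}(\phi)=e^2Z_{a,y}(\phi_0),\qquad\theta(\varphi,\phi)=\theta(\varphi,\phi_0). \tag{3.2.1}$$
We enlarge $L$ so that it contains the values of $\phi_0^\infty$ and the coefficients of the $e_i$.

From now on, $y$ is trivial at $S_1$ and at $p$. Define divisors of degree zero
$$D_{a,y}=e\,Z_{a,y}(\phi_0)P_\chi,\qquad D'=e^{\rm t}P_{\chi^{-1}} .$$

For $v\in S_1$, the function $\phi_v$ vanishes on $E_v\times F_v^\times$ and is $U_v$-invariant. So every point $[x]$ occurring in the definition of $D_{a,y}$ has $x_v\notin E_v^\times U_v$, whereas those in $D'$ have $x_v\in E_v^\times U_v$. The supports are therefore disjoint. They remain so after applying Hecke correspondences prime to $S_1$.

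**Lemma 3.2.2.** *For every finite place $\bar v$, we have $m_{\bar v}(D_{a,y},D')=m_{\bar v}(Z_{a,y}(\phi)P_\chi,P_{\chi^{-1}})$.*

*Proof.* Let $\rho$ be one of the two maps defining a Hecke correspondence $\mathrm T$ prime to $v$. It respects the integral Hodge bundles, so $\rho^*\hat D$ is the admissible extension of $\rho^*D$. The projection formula then gives
$$m_{\bar v}(\mathrm TD_1,D_2)=m_{\bar v}(D_1,\mathrm T^{\rm t}D_2).$$
If both divisors have degree zero, this identity holds for every correspondence, by the functoriality of Néron's symbol.

One of the $e_i$, say $e_1$, is prime to $v$. Using first the degree zero case and then the prime-to-$v$ case,
$$m_{\bar v}(D_{a,y},e_2^{\rm t}e_1^{\rm t}P_{\chi^{-1}})=m_{\bar v}(e_2D_{a,y},e_1^{\rm t}P_{\chi^{-1}})=m_{\bar v}(eD_{a,y},P_{\chi^{-1}}).$$
Conclude by (3.2.1). $\square$

## 4. Derivative of the analytic kernel

### 4.1. The Petersson product in terms of Fourier coefficients

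Choose $r_0\geq1$ such that $\alpha_v$ and $\omega_v$ are trivial on $1+p^{r_0}\mathscr O_{F,v}$ for all $v\mid p$. Let $T_0\subset\mathrm{GL}_2(\mathscr O_{F,p})$ be the group of diagonal matrices congruent to $1$ modulo $p^{r_0}$. Let $K^p$ be a principal congruence subgroup fixing $\phi$ and all the $\Theta_v$.

Let $\mathscr M$ be the space of forms fixed by $K^pT_0N(\mathscr O_{F,p})$. Let $\mathscr M_0\subset\mathscr M$ be the finite-dimensional subspace fixed by the open compact group $K^pN(\mathscr O_{F,p})T_0N^-(p^{r_0}\mathscr O_{F,p})$.

For $r\ge r'$, the average of $W_r$ over $N(p^{r'}\mathfrak d_v^{-1})$ is $W_{r'}$. Every form $\varphi'$ is smooth, so $(\varphi',\varphi_r)$ is constant for large $r$. Call this constant $\lambda(\varphi')$.

**Lemma 4.1.1.** *There are an integer $k\geq1$, a $p$-adic unit $\beta$, and finitely many $a_j\in F_+^\times$, $y_j\in\mathbf A^{S_1p\infty,\times}$ and $b_j\in\mathbf C$, with the following property. For each $\varphi'\in\mathscr M$ and all sufficiently large $n$,*
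$$\lambda(\varphi')=\beta^{-n}\sum_jb_j\,c_{a_jp^{kn},\,y_j}(\varphi').$$

*Proof.* Choose $k$ such that the prime-to-$p$ part of $\mathrm{diag}(p^k,1)$ lies in $K^p$. Put
$$\mathrm U_p=\sum_{x\in\mathscr O_{F,p}/p^k}n(x)\,\mathrm{diag}(p^k,1)_p,\qquad\beta=\prod_{v\mid p}\alpha_v\omega_v^{-1}(p^k).$$
By (3.1.3), $\lambda$ is $N(F_p)$-invariant. By the formula for $\mathrm{diag}(p^k,1)W_r$, it transforms under $\mathrm{diag}(p^k,1)_p$ by $|p^k|_p\,\beta$. Hence $\lambda\circ\mathrm U_p=\beta\lambda$.

Let $\varphi'\in\mathscr M$. For large $n$, the form $\mathrm{diag}(p^{kn},1)_p\varphi'$ is fixed by $N(p^{kn}\mathscr O_{F,p})T_0N^-(p^{r_0}\mathscr O_{F,p})$. Its trace to the level of $\mathscr M_0$ is $\mathrm U_p^n\varphi'$, which therefore lies in $\mathscr M_0$.

On $\mathscr M$, the coefficient $c_{a,y}$ vanishes unless $a\in\mathfrak d_p^{-1}$. In that case the usual computation gives $c_{a,y}(\mathrm U_p\varphi')=c_{ap^k,y}(\varphi')$.

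Finally, $F_+^\times\mathbf A^{S_1p\infty,\times}$ is dense in $\mathbf A^{\infty,\times}$. So the functionals $c_{a,y}$ separate the elements of $\mathscr M_0$, and hence span its dual. Write $\lambda|_{\mathscr M_0}=\sum_jb_jc_{a_j,y_j}$ with $a_j\in\mathfrak d_p^{-1}$, and apply this to $\mathrm U_p^n\varphi'$. $\square$

### 4.2. Eisenstein family

Fix representatives $t$ for $C_U$. Let $S$ be a finite set of finite places, containing those above $p$, outside which all data are unramified and all the $t$ and $y_j$ are units.

Let $\phi^\nu$ be $\phi$ with its components at $p$ replaced by the $\phi_v^\nu$. The quantity $uq(x_1)$ is invariant under the torus, so $\phi^\nu$ is still fixed by $U_T\times U_T$. Define
$$I_\nu(s,g)=\frac{L^S(1+s,\eta\nu^2)}{L^S(1,\eta)}\sum_{\gamma\in B(F)\backslash\mathrm{GL}_2(F)}(\delta^s\delta_\nu)(\gamma g)\,\vartheta(\gamma g,\phi^\nu).$$
By the support property in §3.1, the sum for $\nu=1$ is exactly $I(s,g,\phi)$.

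The expansion (2.1.2) holds for $I_\nu$, with $\delta^s\delta_\nu$ in place of $\delta^s$. Its Eisenstein series have weight one and character $\eta\nu^2$. At $s=0$ they are regular and holomorphic, so $I_\nu:=I_\nu(0)$ is a form. By (3.1.2), it belongs to $\mathscr M$.

Fix a continuous homomorphism $\ell\colon\Gamma_F\to L$.

**Proposition 4.2.1.** *For $y\in\{y_j\}$ and $a\in F_+^\times\cap p\mathscr O_{F,p}$, there are elements $\mu_{a,y}\in\mathbf C[\Gamma_F]$ with uniformly bounded coefficients, such that $\int\nu\,d\mu_{a,y}=c_{a,y}(I_\nu)$ for all $\nu$, and*
$$\int\ell\,d\mu_{a,y}=4\sum_{v\nmid p}\ell(\varpi_v)\big(m_v(D_{a,y},D')+c_{a,y}(\Theta_v)\big). \tag{4.2.1}$$

*Proof.* For each $y$, the kernel is a fixed finite combination of the products (2.1.2). The $a$-th coefficient of such a product is a finite sum over $x_1\in E$, with $b=a-uq(x_1)$.

On the support of $\phi_1^\nu$, the element $uq(x_1)$ is a unit at $p$. Hence so is $b$, and the constant term does not contribute. The theta series contributes $\nu_p(uq(x_1))$ times a value of a fixed Schwartz function. With $X_v=\nu_v(\varpi_v)$, the Eisenstein factors at $s=0$ are as follows.

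- If $v\mid\infty$, then $W_{b,v}$ is a fixed multiple of the holomorphic Whittaker function of weight one.
- If $v\mid p$, then $W_{b,v}$ is independent of $\nu$ and of the unit $b$, by (3.1.1).
- If $v\notin S$, then $L(1,\eta_v\nu_v^2)W_{b,v}=\sum_{i=0}^{v(b)}(\eta_v(\varpi_v)X_v^2)^i$.
- If $v\in S$ and $v\nmid p$, the integral over $|x|=q_v^i$ vanishes for large $i$, since $b\neq0$. So $W_{b,v}$ is a Laurent polynomial in $X_v$. By the Iwasawa decomposition, its coefficients are sums of products of roots of unity, powers of $q_v^{1/2}$, and elements of a fixed finite set. They are bounded because $v\nmid p$.

Replace $X_v$ by the class of $\varpi_v$ in $\Gamma_F$, and $\nu_p(uq(x_1))$ by the class of $(uq(x_1))_p$. This defines $\mu_{a,y}$, and the ultrametric inequality gives the uniform bound.

Now compute $\int\ell\,d\mu_{a,y}$ by the Leibniz rule. The Eisenstein product vanishes at $\nu=1$. So differentiating $\nu_p(uq(x_1))$, or a normalising Euler factor, contributes nothing. What remains is the sum over $v\nmid p$ of $\ell(\varpi_v)$ times the derivative of $W_{b,v}$ in $X_v$ at $1$, multiplied by the other factors.

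The complex factor $W_{b,v}(s)$ is the same function of $X_v$, evaluated at $X_v=q_v^{-s/2}$. Therefore
$$\int\ell\,d\mu_{a,y}=\sum_{v\nmid p}\ell(\varpi_v)\cdot\frac{-2}{\log q_v}\,c_{a,y}(\partial_vI(\phi)).$$
Theorem 2.3.2(1) and Lemma 3.2.2 give (4.2.1). $\square$

### 4.3. Interpolation

For large $n$, put
$$\mu_n=\beta^{-n}\sum_jb_j\,\mu_{a_jp^{kn},\,y_j}.$$
Let $f=\theta(\varphi_r,\phi)$, for a sufficiently large $r$.

**Proposition 4.3.1.** *We have $Q(f)\neq0$, and*
$$\lim_{n\to\infty}\int\ell\,d\mu_n=c_U\,c_E\,Q(f)\,Z_p^\circ(\chi)^{-1}\int\ell\,d\mu_A .$$

*Proof.* The $\mu_n$ are uniformly bounded. By Lemma 4.1.1, for each $\nu$ we have $\int\nu\,d\mu_n=\lambda(I_\nu)$ when $n$ is large. The characters $\nu$ span a dense subspace of the continuous functions on $\Gamma_F$. So the $\mu_n$ converge weakly to a bounded measure $\mu$, with $\int\nu\,d\mu=\lambda(I_\nu)$.

The function $\delta_\nu$ is left invariant under $B(F)$, $N(\mathbf A)$ and the centre. So the Rankin unfolding behind Theorem 2.2.1(1) applies unchanged to $I_\nu(s)$, with $\delta^s\delta_{\nu,v}$ in each local integral. At a finite $v\nmid p$, this only replaces $q_v^{-s/2}$ by $X_vq_v^{-s/2}$. We obtain
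$$(I_\nu(s),\varphi_r)=\Lambda(\tfrac{1+s}2,\chi\nu_E)\;R_\infty(s)\;\mathscr R\big((X_vq_v^{-s/2})_{v\in S,\,v\nmid p}\big)\prod_{v\mid p}\frac{R_v(s,\nu)}{L(\frac{1+s}2,\sigma_{E,v}\otimes(\chi\nu_E)_v)}. \tag{4.3.1}$$
Here $\mathscr R$ is a rational function, independent of $\nu$ and $r$, and regular at $(1,\dots,1)$.

Clear the denominator of $\mathscr R$, set $s=0$, and use Proposition 3.1.1 and (1.2.2). This gives $\varrho_1,\varrho_2\in\mathbf C[\Gamma_F]$ such that
$$\varrho_2*\mu=\varrho_1*\mu_A,\qquad\varrho_2(\mathbf 1)\ne0, \tag{4.3.2}$$
where $\varrho(\mathbf 1)$ denotes the total mass.

Next take $\nu=1$ in (4.3.1), divide by $\Lambda(\frac{1+s}2,\chi)$, and set $s=0$. By (2.2.1),
$$\frac{\varrho_1(\mathbf 1)}{\varrho_2(\mathbf 1)}\,Z_p^\circ(\chi)=c_U\,c_E\,Q(f).$$
The measure $\mu_A$ has total mass zero, hence so does $\mu$. Integrating $\ell$ against (4.3.2) gives $\varrho_2(\mathbf 1)\int\ell\,d\mu=\varrho_1(\mathbf 1)\int\ell\,d\mu_A$. This is the stated formula.

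Finally, $f=\theta(\varphi_r,\phi_0)$ by (3.2.1). For this pure tensor, every $R_v(0)$ is nonzero. Away from $p$ this is Proposition 2.3.1. At $p$ it follows from Proposition 3.1.1, since $\chi$ is not exceptional. By Theorem 2.2.1, $Q(f)\neq0$. $\square$

**Remark 4.3.2.** Since $\varrho_1(\mathbf 1)\neq0$, the quotient $\varrho_2\mu/\varrho_1$ is regular at the trivial character, and it has the values (1.2.2) wherever $\varrho_1$ does not vanish. The argument thus constructs the germ of the $p$-adic $L$-function that enters Theorem A.

## 5. $p$-adic heights

### 5.1. Local and global height pairings

Define $\langle\,,\rangle$ on $J_U(\overline F)\times J_U(\overline F)$ by projecting Kummer classes to $V$ and $V^*(1)$, and taking their canonical height. Canonical heights are functorial, so
$$\langle\mathrm T_{\rm alg}(f_1\otimes f_2)\,\iota_\xi P_\chi,\ \iota_\xi P_{\chi^{-1}}\rangle=\langle P(f_1,\chi),P^\vee(f_2,\chi^{-1})\rangle. \tag{5.1.1}$$

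Let $\mathfrak m$ be the support of $D'$, and let $J_{\mathfrak m}$ be the generalised Jacobian of $X_{U,E}$ with modulus $\mathfrak m$. Its points are classes of degree zero divisors disjoint from $\mathfrak m$. The principal divisors form a torus in $J_{\mathfrak m}$, with quotient $J_U$.

Push out $V_pJ_{\mathfrak m}\otimes\chi$ along $\mathrm{div}(h)\mapsto h(D')$. The result is an extension of $V_pJ_U\otimes\chi$ by $L(1)$. Up to sign, its class is the Kummer class of $D'$. Since $D'$ is in the image of $e^{\rm t}$, the extension splits over $V''\otimes\chi$. Dividing by this summand, we obtain a $\mathscr G_E$-map $V_pJ_{\mathfrak m}\otimes\chi\to W$, where
$$0\to L(1)\to W\to\mathcal V\to0,\qquad\mathcal V=V\otimes\chi .$$

Let $w$ be a finite place of $E$, and put $K=E_w$. For finite extensions $K'/K$ we have Kummer maps, compatible with corestriction,
$$\kappa_{K'}\colon(J_{\mathfrak m}(\overline K)\otimes\chi)^{\mathscr G_{K'}}\to H^1(K',W).$$

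We recall Nekovář's construction ([Nek93, §§4, 7.4]; see also [Bes, §2] and [Ben21]). It provides a retraction $s_w$ onto $H^1(K,L(1))=K^\times\hat\otimes L$, defined on the classes in $H^1(K,W)$ whose image lies in $H^1_f(K,\mathcal V)$. Let $D$ be a degree zero divisor disjoint from $\mathfrak m$, transforming under $\mathscr G_E$ like $P_\chi$. Then
$$\langle D,D'\rangle=\frac12\sum_wN_{E_w/F_v}\,h_w(D),\qquad h_w=s_w\circ\kappa_K. \tag{5.1.2}$$
As in [Dis17, §4.2], signs are normalised so that the local symbol of $\mathrm{div}(h)$ is $h(D')$.

If $w\nmid p$, then $H^1_f(K,\mathcal V)=0$ and there is no choice for $s_w$.

Suppose that $w\mid p$, and let $w^*$ be the conjugate place. By (1.2.1), there is an exact sequence $0\to\mathcal V^+\to\mathcal V\to\mathcal V^-\to0$. The group $\mathscr G_K$ acts
$$\text{on }\mathcal V^+(-1)\text{ by the scalar }\tilde\chi_w,\qquad\text{on }\mathcal V^-\text{ by the scalar }\tilde\chi_{w^*}^{-1}. \tag{5.1.3}$$
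Both characters are potentially unramified, and both are nontrivial by hypothesis.

The surjection $\mathbf D_{\rm pst}(W)\to\mathbf D_{\rm pst}(\mathcal V)$ has a unique section $\varsigma$ compatible with Frobenius, monodromy and the Galois action. By definition, $s_w$ is the retraction with kernel $\exp(\varsigma\,\mathbf D_{\rm dR}(\mathcal V^+))$, where $\exp$ is the Bloch–Kato exponential.

We use two facts from [BK90, Examples 3.10.1 and 3.11]. Over a $p$-adic field, all Kummer classes of an abelian variety lie in the image of $\exp$. For a semiabelian variety, the same holds on an open subgroup of points.

A potentially unramified representation has $\mathbf D_{\rm dR}/\mathrm{Fil}^0=0$. So for every $K'$,
$$\kappa_{K'}\ \text{ has zero image in }\ H^1(K',\mathcal V^-). \tag{5.1.4}$$

**Lemma 5.1.1.** *Let $w\mid p$. Then $\mathcal V^+$ lifts to a $\mathscr G_K$-submodule of $W$. Put $\overline W=W/\mathcal V^+$.*

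1. *The map $H^1(K,L(1))\to H^1(K,\overline W)$ is injective, and it sends $h_w(D)$ to the image of $\kappa_K(D)$.*
2. *The retraction $s_w$ sends the image of $\exp$ into $\mathscr O_K^\times\hat\otimes L$.*

*Proof.* The obstruction to lifting is the image of the Kummer class of $D'$ in $H^1(K,(\mathcal V^+)^*(1))$. It vanishes as in (5.1.4), because $(\mathcal V^+)^*(1)$ is potentially unramified.

On $\mathbf D_{\rm pst}(\mathcal V^+)$, the lift and $\varsigma$ differ by a morphism to $\mathbf D_{\rm pst}(L(1))$. This morphism is zero, since $\tilde\chi_w\neq1$. So the kernel of $s_w$ comes from $H^1(K,\mathcal V^+)$, and it dies in $H^1(K,\overline W)$. The injectivity follows from $H^0(K,\mathcal V^-)=0$. This proves part 1.

Part 2 follows from the decomposition $\mathbf D_{\rm dR}(W)/\mathrm{Fil}^0=\mathbf D_{\rm dR}(L(1))\oplus\mathbf D_{\rm dR}(\mathcal V^+)$. $\square$

### 5.2. Heights and intersections

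**Lemma 5.2.1.** *For all finite places $\bar v\mid w\mid v$, we have $\bar v(h_w(D))=m_{\bar v}(D,D')$.*

*Proof.* Let $K'/K$ be a finite Galois extension which trivialises $\chi$, and over which the components of $X_U$ and the points of $D$ and $\mathfrak m$ are rational. Consider two homomorphisms $J_{\mathfrak m}(K')\to L$:
$$x\mapsto[K':K]^{-1}\,\bar v\big(s_w\,\mathrm{cores}\,\kappa_{K'}(x)\big),\qquad x\mapsto m_{\bar v}(x,D').$$

Both send $\mathrm{div}(h)$ to $\bar v(h(D'))$, so they agree on the torus. The second vanishes on an open subgroup, by the continuity of Néron's symbol. So does the first: if $w\nmid p$ a small open subgroup is $p$-divisible, and if $w\mid p$ we apply Lemma 5.1.1(2).

Their difference therefore factors through a finite quotient of the compact group $J_U(K')$, and is zero. Extend linearly and evaluate at $D$. $\square$

Combining this lemma with (5.1.2), we get
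$$\ell\langle D_{a,y},D'\rangle=\sum_{v\nmid p}\ell(\varpi_v)\,m_v(D_{a,y},D')+\frac12\sum_{w\mid p}\ell(h_w(D_{a,y})). \tag{5.2.1}$$
By Lemma 3.2.2 and Theorem 2.3.2(2), we also have
$$v(h_w(D_{a,y}))=0\qquad\text{for }w\mid v\mid p. \tag{5.2.2}$$

## 6. Local heights at $p$

Fix $y$ and $w\mid v\mid p$, and put $K=E_w=F_v$. We let $a$ vary, with $v(a)>0$. We take $E_w$ to be the upper left entry of $M_2(F_v)$; the argument for the lower right entry is identical.

### 6.1. Galois action on CM points

Since $\phi_0$ is a pure tensor, we can factor $eZ_{a,y}(\phi_0)=\mathrm T^v\mathrm T_v$ into its parts away from $v$ and at $v$. The coefficients of both are bounded independently of $a$. The correspondence $\mathrm T^v$ contains the factor $e$, so it produces divisors of degree zero.

The support of $\mathrm T_vP_\chi$ consists of points $x=[tz]$, where $t\in E^\times_{\mathbf A^\infty}$ and $z\in M_2(\mathscr O_K)$. The matrix $z$ has unit diagonal entries, and $\det z\in a\mathscr O_K^\times$.

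Let $K_x$ be the field of definition of $x$ over $K$. By class field theory, its norm group $\mathscr N_x\subset K^\times$ is the stabiliser of $x$.

**Lemma 6.1.1.**

1. *There is an element $b_0\in K^\times$ of positive valuation which lies in $\mathscr N_x$ for all $a$ and all $x$.*
2. *Every unit in $\mathscr N_x$ is a root of unity times an element of $1+a\mathscr O_K$.*

*Proof.* Choose $\epsilon\in E^\times$ generating a positive power of the prime $w$. After raising it to a power, we may assume that $\epsilon^v\in U^v$ and that the scalar matrix $\epsilon_{w^*}$ lies in $U_v$. The idèle $b_0=\epsilon_w/\epsilon_{w^*}\in E_w^\times$ equals $\epsilon\cdot(\epsilon^v)^{-1}\epsilon_{w^*}^{-1}$. The last two factors lie in $U$ and commute with $tz$. So $b_0$ fixes $x$, which proves part 1.

Suppose that a unit $b$ fixes $x$. Then $z^{-1}\epsilon^{-1}bz\in U$ for some $\epsilon\in E^\times$. Looking at eigenvalues shows that $\epsilon$ is a global unit. So $\zeta=\bar\epsilon/\epsilon$ is a root of unity, and $z^{-1}\mathrm{diag}(b\zeta,1)z$ is integral. The upper left entry of $z^{-1}\mathrm{diag}(b\zeta-1,0)z$ is
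$$(b\zeta-1)\,z_{11}z_{22}/\det z .$$
Hence $b\zeta\in1+a\mathscr O_K$. $\square$

### 6.2. Decay of local heights

**Proposition 6.2.1.** *We have $\ell(h_w(D_{a,y}))\to0$ as $v(a)\to\infty$.*

*Proof.* As an element of $\mathrm{Div}(X_U)\otimes\chi$, the divisor $\mathrm T_vP_\chi=\sum n_x\,x$ is $\mathscr G_K$-invariant. In particular, $\chi$ is trivial on $\mathscr G_{K_x}$ whenever $n_x\neq0$. Grouping the points into orbits gives
$$\kappa_K(D_{a,y})=\sum_{x\bmod\mathscr G_K}\mathrm{cores}_{K_x/K}\ \kappa_{K_x}(n_x\mathrm T^vx). \tag{6.2.1}$$
The divisors $n_x\mathrm T^vx$ have degree zero and uniformly bounded coefficients. They avoid $\mathfrak m$, by §3.2.

*Bounding the torsion.* Let $\overline W_0\subset\overline W$ and $\mathcal V_0^-\subset\mathcal V^-$ be the images of $T_pJ_{\mathfrak m}\otimes\mathscr O_L$. We claim that one fixed power of $p$ kills all the groups
$$H^1(K_x,\mathcal V_0^-)_{\rm tors}=\mathrm{coker}\big(H^0(K_x,\mathcal V^-)\to H^0(K_x,\mathcal V^-/\mathcal V_0^-)\big).$$
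By (5.1.3), the Galois action is through a scalar character. If that character is trivial on $\mathscr G_{K_x}$, the group is zero. Otherwise the group is killed by $\zeta-1$, for any value $\zeta\neq1$ of the character on $\mathscr G_{K_x}$. There are two cases.

- If $\tilde\chi_{w^*}$ has finite order, then $\zeta-1$ divides that order.
- If it has infinite order, take $\zeta=\tilde\chi_{w^*}(b_0)^{-1}$, which is independent of $x$. We have $\zeta\neq1$, because the character has finite order on the units and $v(b_0)\neq0$.

This proves the claim.

*The height is a sum of norms.* Up to a bounded denominator, $\kappa_{K_x}(n_x\mathrm T^vx)$ defines a class in $H^1(K_x,\overline W_0)$. Its image in $H^1(K_x,\mathcal V_0^-)$ is torsion, by (5.1.4). The kernel of $\overline W_0\to\mathcal V_0^-$ is a fixed lattice in $L(1)$.

By the claim, there is therefore an integer $c$, independent of $a$ and $x$, such that the image of $p^c\kappa_{K_x}(n_x\mathrm T^vx)$ in $H^1(K_x,\overline W)$ comes from some $u_x\in K_x^\times\hat\otimes\mathscr O_L$. The element $u_x$ need not be unique. Uniqueness is needed only over $K$, where Lemma 5.1.1(1) provides it. With (6.2.1), that lemma gives
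$$p^c\,h_w(D_{a,y})=\sum_xN_{K_x/K}(u_x)\qquad\text{in }K^\times\hat\otimes L. \tag{6.2.2}$$

*The norms are small.* Define a homomorphism on $K^\times$ by
$$\ell^\sharp=\ell-\frac{\ell(b_0)}{v(b_0)}\,v .$$
It kills $b_0$ and agrees with $\ell$ on the units. By (5.2.2), it also agrees with $\ell$ on $h_w(D_{a,y})$.

If $b\in\mathscr N_x$, then $b^{v(b_0)}b_0^{-v(b)}$ is a unit in $\mathscr N_x$. Lemma 6.1.1(2) then gives $v(b_0)\ell^\sharp(b)\in\ell(1+a\mathscr O_K)$. Applying $\ell^\sharp$ to (6.2.2), we find that
$$p^c\,v(b_0)\,\ell(h_w(D_{a,y}))$$
lies in the $\mathscr O_L$-span of $\ell(1+a\mathscr O_K)$. This span shrinks to $0$ as $v(a)\to\infty$, since $\ell$ is continuous. $\square$

## 7. Comparison of kernels

*Proof of Theorem A.* Put
$$Z_\ell=\ell\langle Z(\phi)\,\iota_\xi P_\chi,\ \iota_\xi P_{\chi^{-1}}\rangle,\qquad\Theta=\sum_{v\in S_1}\ell(\varpi_v)\Theta_v .$$
Both are forms in $\mathscr M$, because $K^pT_0N(\mathscr O_{F,p})$ fixes $\phi$. We have $\lambda(\Theta)=0$, since $\Theta$ is orthogonal to $\sigma$.

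By (3.2.1) and Lemma 3.2.1, $c_{a,y}(Z_\ell)=\ell\langle D_{a,y},D'\rangle$. Comparing (4.2.1) with (5.2.1) gives
$$\int\ell\,d\mu_{a,y}=4\,c_{a,y}(Z_\ell+\Theta)-2\sum_{w\mid p}\ell(h_w(D_{a,y})).$$
Take $(a,y)=(a_jp^{kn},y_j)$, multiply by $\beta^{-n}b_j$, and sum over $j$. For large $n$, the first term on the right becomes $4\lambda(Z_\ell)$, by Lemma 4.1.1. The second tends to $0$, by Proposition 6.2.1 and because $\beta$ is a unit. Thus
$$\lim_{n\to\infty}\int\ell\,d\mu_n=4\lambda(Z_\ell).$$

Let $H$ be the linear map with $H(f_1\otimes f_2)=\langle P(f_1,\chi),P^\vee(f_2,\chi^{-1})\rangle$. By (2.2.1) and (5.1.1), the right-hand side is $2c_U\,\ell(H(f))$. Proposition 4.3.1 and (1.2.3) evaluate the left-hand side. Dividing by $2c_U$, we obtain
$$\ell(H(f))=c_E\,Z_p^\circ(\chi)^{-1}\,\ell\big(\mathrm d_FL_{p,\alpha}(\sigma_E)(\chi)\big)\,Q(f).$$

By multiplicity one, $\ell\circ H$ is a multiple of $Q$. Since $Q(f)\neq0$, the identity holds on all of $\pi\otimes\pi^\vee$. The homomorphisms $\ell$ separate the points of $\Gamma_F\hat\otimes L$, so Theorem A follows. $\square$
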